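\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\gb}{\bar{\mathfrak{g}}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Sat}{\operatorname{Sat}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\AH}{\operatorname{AH}}
\newcommand{\ad}{\operatorname{ad}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title[Integral Lazard isomorphism]{The range of the integral Lazard isomorphism}
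\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Huber, Kings and Naumann proved an integral version of Lazard's isomorphism between group cohomology and Lie algebra cohomology for equi-$p$-valued groups. We show that, for $p\ge5$, a natural integral isomorphism exists on all saturable pro-$p$-groups of dimension at most $d$ if and only if $d<1+2\sqrt{p-1}$. In arbitrary dimension we replace their hypothesis by an inequality. For Lie groups over an unramified extension $K\neq\Q_p$, the first $K$-dimension in which the two cohomologies can fail to be even abstractly isomorphic is within $3$ of $2\sqrt p$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Lazard's comparison theorem \cite[V 2.4.9]{L} identifies the continuous cohomology of a saturated pro-$p$-group $G$ with the cohomology of its Lie lattice $\g$, provided that the coefficients are $\Q_p$-vector spaces. Huber, Kings and Naumann \cite[Theorem 3.1.1]{HKN} obtained an isomorphism with integral coefficients when $G$ is equi-$p$-valued. For odd $p$ this means that $G$ is uniform. They asked whether the hypothesis is needed \cite[Remark 3.4.10]{HKN}.

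Beyond uniform groups, the main tool has been the spectral sequence which starts from the cohomology of the graded Lie algebra, see \cite{So}. For computations with particular groups we refer to \cite{R}, \cite{Ko} and \cite{DL}. For nilpotent groups there are comparison results after inverting finitely many primes \cite{LP}, and in low degrees \cite{GG}. A mod $p$ comparison for all saturable groups is conjectured in \cite{GGG}; we comment on that paper in Remark \ref{solvable}.

Our first result determines the dimensions in which no hypothesis on the valuation is needed (Theorem \ref{main} and Corollary \ref{range}). For $p\geq5$, Lazard's isomorphism has an integral refinement, natural in the group, for \emph{all} torsion-free $p$-adic analytic pro-$p$-groups of dimension less than $1+2\sqrt{p-1}$. In the next dimension there is no natural isomorphism of any kind. We also give two criteria which put no bound on the dimension and have the equi-$p$-valued and the uniform case as their simplest instances (Theorems \ref{valued} and \ref{defect}).

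The second result concerns Lie groups over an unramified extension $K/\Q_p$ (Theorem \ref{unram}). The two cohomologies are isomorphic up to $K$-dimension $2\sqrt p-3$, whatever the degree of $K$. If $K\ne\Q_p$, the mod $p$ Betti numbers differ for a group of $K$-dimension less than $2\sqrt p+3$. Thus the question of \cite{HKN} has a negative answer, and no lower bound on $p$ which is linear in the dimension can repair this.

As in \cite{L} and \cite{HKN}, we compare two resolutions over a completed enveloping algebra. The new point is to estimate a single comparison map with respect to all filtrations of $\g$ which are diagonal in a given basis, including filtrations with negative values which have no meaning for $G$.

Section \ref{review} fixes notation and recalls what we use from \cite{L}. Section \ref{integral} contains the results over $\Q_p$, and Section \ref{base} those over $K$. The questions which we leave open are listed in Remark \ref{open}.

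\section{Review of Lazard's theory}\label{review}

\subsection{Weights and the standard complex}
A valuation $\omega$ on a $\Q_p$-vector space satisfies $\omega(az)=v_p(a)+\omega(z)$. A basis is \emph{orthogonal} if the valuation of a linear combination is the minimum of the valuations of its terms. A linear map has \emph{degree} $\ge a$ if it raises valuations by at least $a$. It is \emph{filtered} if it has degree $\geq0$, and of \emph{positive degree} if it has degree $\geq a$ for some $a>0$.

Let $\g$ be a $\Z_p$-Lie lattice with basis $x_1,\dots,x_n$ and $[x_i,x_j]=\sum_kc_{ij}^kx_k$. We write $\epsilon_i$ for the unit vectors of $\Z^n$, $1_I=\sum_{i\in I}\epsilon_i$, $\one=(1,\dots,1)$ and $|\alpha|=\sum\alpha_i$. For $u\in\R^n$ put $u(I)=u\cdot1_I$.

\begin{defn}
A \emph{weight} is a vector $u\in\R^n$ such that
\[ v_p(c_{ij}^k)+u_k\geq u_i+u_j\quad\text{for all }i,j,k. \]
It is \emph{convergent} if all $u_i>\frac1{p-1}$, and \emph{saturated} if moreover all $u_i\le\frac p{p-1}$.
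\end{defn}

The weights form a convex set which contains $0$ and is stable under coordinatewise minima. Since $[x_i,x_i]=0$, we also have:
\begin{equation}\label{shift}
\text{if $u$ is a weight and $t\geq0$, then $u-t(\one-\epsilon_i)$ is a weight.}
\end{equation}

Let $Y^0_k=U(\g\otimes\Q_p)\otimes\Lambda^k\g$ be the standard complex, with differential $\partial$ and augmented by $Y^0_{-1}=\Q_p$. It has a basis of \emph{monomials} $x^\alpha e_I$, where $x^\alpha=x_1^{\alpha_1}\cdots x_n^{\alpha_n}$ and $e_I=\bigwedge_{i\in I}x_i$. Put $\deg(x^\alpha e_I)=\alpha+1_I$, and $\deg 1=0$ in $Y^0_{-1}$. A weight $u$ defines a valuation for which the monomials $\mu$ are orthogonal of valuation $u\cdot\deg\mu$. Reordering products shows that $u(az)\geq u(a)+u(z)$ for $a\in U(\g\otimes\Q_p)$ and $z\in Y^0_k$, and that $\partial$ is filtered.

\begin{lemma}
The complex $Y^0$ has a $\Q_p$-linear contraction $\sigma$ which is filtered for every weight. In particular, $\sigma$ preserves the $\Z_p$-span of the monomials.
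\end{lemma}
\begin{proof}
For the zero bracket, $Y^0$ is an augmented tensor product of Koszul complexes in one variable. It then has a contraction $\sigma_0$ with integer coefficients which preserves $\deg$. For the given bracket, $P_0=\partial\sigma_0+\sigma_0\partial$ commutes with $\partial$, and $P_0-1$ lowers $|\deg|$. Take $\sigma=\sigma_0\sum_j(1-P_0)^j$.
\end{proof}

For a convergent weight $\omega$ let $D=D_\omega$ and $Y=Y_\omega$ be the completions of $U(\g\otimes\Q_p)$ and $Y^0$. They contain the local ring $B=\prod_\alpha\Z_px^\alpha$ and the complex $Y^B=\bigoplus_IBe_I$, which do not depend on $\omega$. If $\omega'\le\omega$, then $D_{\omega'}\subseteq D_\omega$.

\subsection{Saturable groups}
A pro-$p$-group is \emph{saturable} if it has a valuation for which it is saturated of finite rank.

\begin{thm}[{\cite[IV 3.2.5, IV 3.2.6, V 2.2.1]{L}; see \cite[\S2]{HKN}, \cite[\S2]{GK}}]\label{lazard}
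Let $\omega$ be a saturated weight. Then $G=\exp(\g)\subset D_\omega$ is a saturated group with ordered basis $\exp(x_i)$. The ring $A=\Z_p[[G]]$ embeds into $D_\omega$, has the topological basis $\prod_i(\exp(x_i)-1)^{\alpha_i}$, and
\[\Sat A=\{z\in D_\omega\mid\omega(z)\geq0\}.\]
Every saturated group of finite rank arises in this way. Continuous homomorphisms of such groups correspond to homomorphisms of Lie lattices.
\end{thm}

The lattice $\g$ is the integral Lazard Lie algebra of \cite{HKN}, and $\g/p\g$ is nilpotent. All bases below admit a saturated weight. Its minimum with a convergent weight $\omega$ is again saturated, so $A\subset D_\omega$ for every convergent $\omega$.

\begin{thm}[{\cite[Theorem A]{GK}}]
Every torsion-free $p$-adic analytic pro-$p$-group of dimension less than $p$ is saturable.
\end{thm}

If $X$ is a finite free resolution of $\Z_p$ over $A$, and $M$ is a complete linearly topologized $\Z_p$-module with continuous $G$-action, then $\Hom_A(X,M)$ computes continuous cohomology \cite[V 1.2.6, V 2.2.3.1]{L}.

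\subsection{Minimal resolutions}
Fix a convergent weight $\omega$. Let $\gb_\omega$ be the graded $\F_p$-Lie algebra with basis $\bar x_i$ of degree $\omega_i$, whose structure constants are $c_{ij}^k\bmod p$ if $\omega_k=\omega_i+\omega_j$, and $0$ otherwise.

Consider a filtered map between $B$-modules with orthogonal bases. Its \emph{reduction} is obtained by keeping only the matrix entries between basis vectors of equal valuation, and taking their constant terms modulo $p$. This is compatible with composition. The reduction of $Y^B$ is the homology complex $\Lambda^\bullet\gb_\omega$.

\begin{lemma}\label{minimal}
There is a filtered $B$-linear projector $\pi$ of $Y^B$, homotopic to the identity over $B$, onto a subcomplex $Z$ which has an orthogonal $B$-basis and whose differential has reduction zero. The valuations of the basis vectors of $Z_k$ are the degrees occurring in $H_k(\gb_\omega,\F_p)$.
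\end{lemma}
\begin{proof}
A non-zero entry in the reduction of $\partial$ comes from a unit of $B$ between two basis vectors of equal valuation. The base changes which clear its row and column are filtered, with filtered inverses. They split off a complex $B\xrightarrow{\sim}B$ and do not change the homology of the reduction. Repeat this as long as possible.
\end{proof}

\section{The integral isomorphism and its range}\label{integral}

\subsection{Results}
A \emph{$G$-lattice of level $\ell$} is a finite free $\Z_p$-module $M$ with continuous $G$-action such that $I_G^\ell M\subseteq pM$, where $I_G$ is the augmentation ideal. Level $1$ means that $G$ acts trivially on $M/p$. For $\ell\le p-2$ the logarithm makes $M$ a $\g$-module. Put
\[ N(d)=\Big\lfloor\frac{(d-1)^2}4\Big\rfloor,\qquad
N'(d)=\max\Big(N(d),\Big\lfloor\frac{(d-2)^2}3\Big\rfloor\Big). \]

\begin{thm}\label{main}
Let $p\geq5$, $d\geq3$ and $1\le\ell\le p-2$. Consider the pairs $(G,M)$ of a saturable group of dimension at most $d$ and a $G$-lattice of level $\ell$.
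\begin{enumerate}
\item If $N(d)+\ell\le p-1$, there is an isomorphism
\[ \phi_G(M):R\Gamma_c(G,M)\simeq\Hom_{\Z_p}(\Lambda^\bullet\g,M) \]
in the derived category of $\Z_p$-modules. It is natural in $M$ and induces Lazard's isomorphism after inverting $p$. In particular
\[ H^*_c(G,M)\simeq H^*(\g,M),\qquad H^*_c(G,M/p^j)\simeq H^*(\g,M/p^j). \]
\item If in addition $\ell=1$ or $N(d)+\ell\le p-2$, then $\phi$ is natural for all continuous homomorphisms between these groups.
\item If $M'$ has level $\ell'\geq1$ and $N'(d)+\ell+\ell'\le p-1$, then $\phi$ is compatible with the cup product for $M\times M'\to M\otimes M'$.
\item If $N(d)+\ell\geq p$, there are no isomorphisms $H^*_c(G,M)\simeq H^*(\g,M)$ which are compatible with restriction to subgroups. The same holds for the coefficients $M/p$.
\end{enumerate}
\end{thm}

The condition $N(d)\le p-2$ is equivalent to $d<1+2\sqrt{p-1}$, and for $\ell=1$ the example proving (4) has trivial coefficients. Hence:

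\begin{cor}\label{range}
Let $p\geq5$. The functors $H^*_c(G,\Z_p)$ and $H^*(\g,\Z_p)$ on saturable groups of dimension at most $d$ are isomorphic if and only if
\[ d<1+2\sqrt{p-1}. \]
The same is true for $\F_p$-coefficients. In this range the saturable groups are all torsion-free $p$-adic analytic pro-$p$-groups.
\end{cor}

In the next two results the dimension is arbitrary.

\begin{thm}\label{valued}
Let $p$ be any prime and $(G,\omega)$ a saturated group with an ordered basis of valuations $\omega_1\le\dots\le\omega_n$. Put
\[ s=\sum_i(\omega_i-\omega_1),\qquad \delta=(p-1)\omega_1-1>0. \]
Let $M$, $M'$ be complete linearly topologized $\Z_p$-modules with a continuous action of $G$ which extends to $\Sat\Z_p[[G]]$.
\begin{enumerate}
\item If $s\le\delta$, there is an isomorphism $H^*_c(G,M)\simeq H^*(\g,M)$, natural in $M$, which is Lazard's for $\Q_p$-vector spaces.
\item If $s+\omega_1\le\delta$, it is natural for filtered homomorphisms $(G',\omega')\to(G,\omega)$ such that $G'$ satisfies the condition in (1) and $\omega'_1\geq\omega_1$.
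\item If $2s+\omega_1\le\delta$, it is compatible with cup products, provided that the action on $M\hat\otimes M'$ extends to $\Sat\Z_p[[G\times G]]$.
\end{enumerate}
\end{thm}

Equi-$p$-valued groups are those with $s=0$. For them the inequalities in (2) and (3) follow from the assumption $1/\omega_1\in\Z$ made in \cite[Theorem 3.1.1]{HKN}. No extension of scalars is needed here.

\begin{thm}\label{defect}
Let $p$ be odd. Consider saturable groups such that the derived algebra of $\g/p\g$ has dimension at most $r$, and lattices of level $\ell\geq1$. If $\frac12r(r+1)+\ell\le p-2$, then the conclusions of Theorem \ref{main} (1) and (2) hold. If $r(r+1)+\ell+\ell'\le p-1$, then so does that of (3).
\end{thm}

The case $r=0$, $\ell=\ell'=1$ is \cite[Theorem 3.3.3]{HKN} for odd $p$.

\begin{rem}\label{open}
\begin{enumerate}
\item Modulo torsion, $\phi$ is multiplicative in the whole range of Corollary \ref{range}, because Lazard's isomorphism is. Theorem \ref{main} (3) gives a ring isomorphism for $d$ up to about $\sqrt{3p}$. We do not know whether this persists up to $2\sqrt p$.
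\item If naturality is given up, the first dimension over $\Q_p$ in which the cohomology groups can differ lies between $1+2\sqrt{p-1}$ and $2\lceil2\sqrt{p-1}\,\rceil+4$, by Theorem \ref{unram}. We do not know its exact value.
\end{enumerate}
\end{rem}

\subsection{Examples, and sharpness of the bound}

\begin{example}
We have $N'(4)=2$. So for $p\geq5$ there is a natural ring isomorphism $H^*_c(G,\Z_p)\simeq H^*(\g,\Z_p)$ for all torsion-free $p$-adic analytic pro-$p$-groups of dimension at most $4$. This includes the principal units of the quaternion division algebra over $\Q_p$, discussed in \cite[Example 3.2.1]{HKN}.
\end{example}

Let $\eta_1,\dots,\eta_c$ be the standard basis of $\Z_p^c$, and put $L\eta_i=\eta_{i+1}$ and $L\eta_c=0$. For $0<k<c$, let $L$ act on $R=\Lambda^k\Z_p^c$ as a derivation. The monomials of $R$ are indexed by partitions with at most $k$ rows of length at most $c-k$, and $L$ adds a box in all possible ways. We grade $R$ by the number of boxes.

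\begin{lemma}\label{boxes}
\begin{enumerate}
\item If $\beta$ is a monomial of degree $k(c-k)-j$ with $j<p$, then $L^j\beta$ is a unit multiple of the monomial of top degree.
\item $L$ is injective on $R/p$ in degrees less than $c-k$.
\end{enumerate}
\end{lemma}
\begin{proof}
In (1) the coefficient is the number of standard tableaux of the rotated complementary shape, and this number divides $j!$. For (2), take a partition with longest first row among those occurring in a given element. If we add a box to its first row, the result arises from no other partition which occurs.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (4)]
Let $c$ be minimal with $\lfloor c^2/4\rfloor+\ell\geq p$, and put $k=\lfloor c/2\rfloor$. Then $2\le c\le d-1$ and $c\le p-1$. Let $V$ be the dual of $\Z_p^c$ and $\g=\Z_px\ltimes V$, where $x$ acts on $\Z_p^c$ by $L$. The weight $\frac p{(p-1)^2}(1,1,2,\dots,c)$ is saturated. We obtain saturable groups $V\subset G'\subset G$, where $\g'=\Z_ppx\ltimes V$. Let $M=\Z_p[t]/(t^\ell)$, with $V$ acting trivially and $g=\exp(x)$ acting by $\exp(t)$.

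A class in $H^{k+1}(\g,M)$ which vanishes on $V$ is represented by $\xi\wedge\beta$, where $\xi$ is the coordinate of $x$ and $\beta\in R\otimes M$. On $\g'$ this cocycle is $p$ times a cocycle. In the same way, a class in $H^{k+1}(\g,M/p)$ which vanishes on $V$ vanishes on $\g'$. It therefore suffices to find a class in $H_c^{k+1}(G,M)$ which vanishes on $V$ and has non-zero image in $H_c^{k+1}(G',M/p)$.

By the Hochschild--Serre spectral sequence, the classes vanishing on $V$ in these two groups form $H^1_c(G/V,R\otimes M)=(R\otimes M)/(g-1)$ and $R\otimes M/p$, respectively. The map between them is
\[ 1+g+\dots+g^{p-1}\equiv(g-1)^{p-1}\pmod p. \]
Write $p-1=i+j$ with $0\le i<\ell$ and $0\le j\le k(c-k)$, and take $\beta$ as in Lemma \ref{boxes} (1). As $g$ acts by $\exp(L+t)$,
\[ (g-1)^{p-1}(\beta\otimes t^{\ell-1-i})=\binom{p-1}{i}L^j\beta\otimes t^{\ell-1}\not\equiv0\pmod p.\qedhere \]
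\end{proof}

\subsection{A resolution for the group inside the standard complex}\label{frames}
Let $\AH(y)=\exp(\sum_{j\geq0}y^{p^j}/p^j)\in1+y+y^2\Z_p[[y]]$ be the Artin--Hasse series. Define $y_i\in A$ by $\AH(y_i)=\exp(x_i)$, that is
\begin{equation}\label{AH}
y_i=x_i-\sum_{j\geq1}p^{-j}y_i^{p^j}.
\end{equation}
By Theorem \ref{lazard} and iteration of \eqref{AH},
\begin{equation}\label{yprops}
A=\prod_\alpha\Z_py^\alpha,\qquad\omega(y_i-x_i)>\omega_i\quad\text{for every convergent weight }\omega.
\end{equation}
The next definition records that each denominator $p$ in $y_i$ is accompanied by an increase of the degree by $\tau_i=(p-1)\epsilon_i$.

\begin{defn}
Let $\Gamma$ be the set of $(a,\gamma)\in\R\times\Z^n$ for which there is $\nu\in\N^n$ such that
\begin{equation}\label{tame}
a+u\cdot\gamma\ \geq\ \sum_i\nu_i\,(u\cdot\tau_i-1)\quad\text{for all weights }u.
\end{equation}
An element $\sum_\mu\kappa_\mu\mu$ of $D$ or $Y$ is \emph{of type $\gamma$} if $(v_p(\kappa_\mu),\deg\mu-\gamma)\in\Gamma$ whenever $\kappa_\mu\ne0$. A continuous linear map is \emph{tame} if it sends every monomial $\mu$ to an element of type $\deg\mu$.
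\end{defn}

The set $\Gamma$ is stable under addition and under increasing $a$. Hence types add in products, tame maps preserve types, and composites and convergent sums of tame maps are tame. Taking $\nu=0$, we see that $\partial$ and $\sigma$ are tame. Since $(-j,(p^j-1)\epsilon_i)\in\Gamma$, iteration of \eqref{AH} shows that $y_i$ is of type $\epsilon_i$.

\begin{defn}
A \emph{frame} for the convergent weight $\omega$ is a family $E_I\in Y_{|I|}$ with $E_\emptyset=1$ and $\omega(E_I-e_I)>\omega(I)$, such that $X=\bigoplus_IAE_I$ is a subcomplex of $Y$. We write $E$ for the $D$-linear map $e_I\mapsto E_I$.
\end{defn}

Both $E$ and $E^{-1}=\sum_j(1-E)^j$ are filtered. The following is a form of Lazard's lifting of resolutions \cite[V 2.1, V 2.2.2]{L}, made explicit by homological perturbation.

\begin{prop}\label{frame}
\begin{enumerate}
\item For every frame, $X$ is a free resolution of $\Z_p$ over $A$, and $Y$ has a filtered contraction $\sigma_X$ which preserves $X$.
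\item There is a frame, the same for all convergent weights, for which $E$ and $E^{-1}$ are tame.
\end{enumerate}
\end{prop}
\begin{proof}
We augment $X$ and $Y^B$ by $\Z_p$. Suppose that the $E_I$ are given for $|I|<k$. Define a continuous $\Q_p$-linear map on $Y_{<k}$ by
\[ T(x^\alpha e_I)=y^\alpha E_I,\qquad T=1\text{ on }Y_{-1}. \]
By \eqref{yprops}, $T-1$ has positive degree and $T(Y^B)=X$. So $T$ is invertible, $\partial'=T^{-1}\partial T$ preserves $Y^B$, and $\partial'-\partial$ has positive degree. On $Y_{<k-1}$ the map $P=\partial'\sigma+\sigma\partial'$ preserves $Y^B$ and commutes with $\partial'$, and $P-1$ has positive degree. Therefore $\sigma'=\sigma\sum_j(1-P)^j$ is filtered, preserves $Y^B$ and satisfies $\partial'\sigma'+\sigma'\partial'=1$. For large $k$ this proves (1), with $\sigma_X=T\sigma'T^{-1}$.

For (2) we proceed by induction and put, for $|I|=k$,
\begin{equation}\label{recursion}
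z_I=\partial e_I-\sigma'\partial'\partial e_I,\qquad E_I=e_I+\sigma(Tz_I-\partial e_I).
\end{equation}
Then $z_I\in Y^B$ and $\partial'z_I=0$, so $\partial E_I=Tz_I\in X$. From $\partial'\partial=(\partial'-\partial)\partial$ we get $\omega(E_I-e_I)>\omega(I)$. If each $E_J$ with $|J|<k$ is of type $1_J$, then $T$, $T^{-1}$, $\partial'$ and $\sigma'$ are tame, so $E_I$ is of type $1_I$. Hence $E$ and $E^{-1}$ are tame. The formulas do not involve $\omega$, and two convergent weights can be compared through their minimum.
\end{proof}

We call \eqref{recursion} the \emph{standard frame} of the basis. It is used unless we say otherwise. In what follows, a prime marks objects attached to a second group $G'$.

\begin{lemma}\label{homotopy}
Let $f:\g'\to\g$ be a homomorphism which is filtered for convergent weights $\omega'$, $\omega$, and let $f_Y:Y'\to Y$ be the induced map. For any two frames there are filtered $D'$-linear maps $f_X$ and $h$ such that $f_X$ restricts to a map of resolutions $X'\to X$, and $f_X-f_Y=\partial h+h\partial$.
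\end{lemma}
\begin{proof}
Put $f_X(1)=1$, $h(1)=0$ and, inductively,
\begin{equation}\label{fX}
f_X(E'_J)=\sigma_Xf_X(\partial E'_J),\qquad h(e'_J)=\sigma(f_X-f_Y-h\partial)(e'_J).\qedhere
\end{equation}
\end{proof}

All our isomorphisms are obtained as follows. Let $S\subseteq D$ be a subring which contains $A$ and $B$ and acts on $M$. Call a map \emph{integral} if its matrix entries lie in $S$.

\smallskip
(a) \emph{If $E$ and $E^{-1}$ are integral}, then $S\otimes_AX=S\otimes_BY^B$ inside $Y$. Hence
\[ \Hom_A(X,M)=\Hom_{\Z_p}(\Lambda^\bullet\g,M). \]
This is $\phi_G(M)$. It is natural in $M$. With rational coefficients it identifies both sides with $\Hom_D(Y,-)$, and this is Lazard's isomorphism.

\smallskip
(b) Suppose that (a) applies to $G'$ and $G$, and that $f(S')\subseteq S$. Then $f_X-f_Y$ is integral. With the projectors of Lemma \ref{minimal}, it is integrally homotopic to
\[ \pi(f_X-f_Y)\pi'=\partial(\pi h\pi')+(\pi h\pi')\partial. \]
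So $\phi$ is natural for $f$ \emph{if $h$ or $\pi h\pi':Z'\to Z$ is integral}.

\smallskip
(c) Give $G\times G$ the frame $E_I\otimes E_J$ and the projector $\pi\otimes\pi$. Then $\phi$ commutes with external products. Compatibility with cup products follows from (b) for the diagonal $G\to G\times G$.

\smallskip
To check integrality we often use that a matrix entry of a filtered map, from a basis vector of valuation $a$ to one of valuation $b$, has valuation at least $a-b$.

\subsection{Proof of Theorem \ref{valued}}
Define $\lambda<1$ by $1/\lambda=1+\delta-\varepsilon$, with $\varepsilon>0$ small. Then $\lambda\omega$ is a convergent weight. We work in $D=D_{\lambda\omega}$ with $S=D\cap\Sat A$, the saturation being taken for $\omega$.

We claim that every element of $\lambda\omega$-valuation at least $-\lambda\delta$ lies in $S$. A term $p^{-j}x^\alpha$ of such an element satisfies
\[ \omega\cdot\alpha\geq j/\lambda-\delta=j+(j-1)\delta-j\varepsilon. \]
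For $j\geq2$ and $\varepsilon\le\delta/2$ this is at least $j$. For $j=1$ and small $\varepsilon$ it forces $\omega\cdot\alpha\geq1$, since only finitely many values $\omega\cdot\alpha$ lie below $1$. This proves the claim, and the same argument applies to $G\times G$.

We have $|I|\omega_1\le\omega(I)\le|I|\omega_1+s$. So the entries of $E^{\pm1}$ have valuation at least $-\lambda s$, and (a) gives (1). In (2), $\lambda\omega'$ is convergent. The map $f$ is filtered for $(\lambda\omega',\lambda\omega)$, because it is filtered for $(\omega',\omega)$ and for $(0,0)$. The entries of $h$ have valuation at least $-\lambda(s+\omega_1)$, and (b) applies. For the diagonal the bound is $-\lambda(2s+\omega_1)$, which gives (3). \qed

\subsection{The lower central weight and existence}
Let $c$ be the nilpotency class of $\g/p\g$ and $\g_j=\gamma_j(\g)+p\g$. We use a basis \emph{adapted} to this filtration: it lifts a homogeneous basis of $\gb=\bigoplus_j\g_j/\g_{j+1}$, of degrees $w_1\le\dots\le w_n=c$.

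\begin{lemma}\label{lattice}
Let $M$ be a $G$-lattice of level $\ell$, let $q=\max(c,\ell)\le p-2$, and let $\frac1{p-1}<\lambda\le\frac1q$. Then $\lambda w$ is a saturated weight, $M\otimes\Q_p$ is a $D_{\lambda w}$-module, and every element of valuation greater than $\lambda(\ell-1)-1$ preserves $M$.
\end{lemma}
\begin{proof}
Choose a basis of $M$ adapted to the filtration $I_G^jM+pM$, and make it orthogonal with valuations $\lambda j$, $0\le j<\ell$. As $\lambda\ell\le1$, each $g-1$ has degree $\geq\lambda$. As $\lambda>\frac1{p-1}$, so has $\log g$. Thus $\g$ acts with degree $\geq\lambda$, $\gamma_j(\g)$ with degree $\geq\lambda j$, and $p\g$ with degree $\geq1\geq\lambda c$. Hence $x_i$ acts with degree $\geq\lambda w_i$.

Likewise $\ad(\g)$ has degree $\geq\lambda$ for the valuation $\lambda w$ on $\g$. So $\ad(x_i)$ has degree $\geq\lambda w_i$, which says that $\lambda w$ is a weight. Finally, a vector of $M\otimes\Q_p$ outside $M$ has valuation at most $\lambda(\ell-1)-1$.
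\end{proof}

From now on $S=\{z\in D\mid zM\subseteq M\}$. We fix an \emph{irrational} $\lambda$ with $\frac1{p-1}<\lambda<\frac1{p-2}$ and put $\omega=\lambda w$. Then $\gb_\omega$ is $\gb$ with degrees multiplied by $\lambda$, and the lemma gives
\begin{equation}\label{crit}
\omega(z)\geq-\lambda(p-1-\ell)\ \Longrightarrow\ z\in S.
\end{equation}

\begin{proof}[Proof of Theorem \ref{defect}]
The algebra $\gb$ is generated in degree $1$, so $w_{i+1}-w_i\le1$. Hence $c\le r+1\le p-2$ and $|I|\le w(I)\le|I|+\frac12r(r+1)$. Homomorphisms respect the $\g_j$, so they are filtered. The entries of $E^{\pm1}$ and of $h$ have valuation at least $-\lambda(1+\frac12r(r+1))$, and \eqref{crit} applies. For the diagonal the bound is $-\lambda(1+r(r+1))$, and the $G\times G$-lattice $M\otimes M'$ has level $\ell+\ell'-1$.
\end{proof}

For the rest of Section \ref{integral} we are in the situation of Theorem \ref{main} (1), with $n\le d$ and $N=N(d)$. If $n\geq2$, then $w_1=w_2=1$, and we let $m$ be the lower median of $w_2,\dots,w_n$. For $n=1$ put $m=1$. Since $w_{i+1}-w_i\le1$,
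\begin{equation}\label{median}
c\le d-1,\qquad m\le\lfloor d/2\rfloor,\qquad\sum_{j\geq2}|w_j-m|\le N.
\end{equation}
For $d\neq4$ we have $d-1+\lfloor d/2\rfloor\le N+2\le p$, and for $d=4$ the left side is $5\le p$. Also $\lfloor d/2\rfloor\le N+1$. It follows that
\[ q\le p-2,\qquad q+m\le p. \]

\begin{proof}[Proof of Theorem \ref{main} (1)]
Let $\kappa x^\alpha e_J$ be a term of $E^{\pm1}(e_I)$. Put $a=v_p(\kappa)$ and $\gamma=\alpha+1_J-1_I$, and choose $\nu$ as in \eqref{tame}. By Lemma \ref{lattice}, applied with $1/q$, it suffices to show that
\[ a\geq0\quad\text{or}\quad qa+w\cdot\alpha\geq\ell-q. \]
The weight $u=0$ gives $a\geq-|\nu|$. This settles the case $\nu=0$.

Suppose $w\cdot\nu=1$, so that $\nu=\epsilon_i$ with $w_i=1$. We may assume $a=-1$. Put $w^*=w-(m-1)(\one-\epsilon_i)$. By \eqref{shift}, $w^*/q$ is a weight, and \eqref{tame} gives $w^*\cdot\gamma\geq p-1$. Since $|I|=|J|$, \eqref{median} gives
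\[ w^*(J)-w^*(I)\le\sum_j|w^*_j-1|\le N. \]
Hence $w\cdot\alpha\geq w^*\cdot\alpha\geq p-1-N\geq\ell$, as required.

Suppose $w\cdot\nu\geq2$. We use the weight $w/q$, together with $|\nu|\le w\cdot\nu$ and $w(J)-w(I)\le\sum_j|w_j-m|\le N+m-1$. This gives
\begin{align*}
qa+w\cdot\alpha&\geq2(p-1-q)-(N+m-1)\\
&=(\ell-q)+(p-1-N-\ell)+(p-q-m)\ \geq\ \ell-q.\qedhere
\end{align*}
\end{proof}

\subsection{Naturality and cup products}\label{natural}
For $0\le k\le n-1$ put
\[ a_k=w_2+\dots+w_{k+1},\qquad b_k=w_{n-k+1}+\dots+w_n. \]
Then
\begin{equation}\label{spread}
b_k-a_k=\sum_{j=1}^k(w_{n-k+j}-w_{j+1})\le k(n-1-k)\le N.
\end{equation}
If $b_k-a_k=N$, then $n=d$ and $w=(1,1,2,\dots,d-1)$. We call $\g$ \emph{extremal} if $w$ has this form.

\begin{lemma}\label{homology}
For $0\le k\le n-1$, the group $H_{k+1}(\gb,\F_p)$ lies in degrees $\le1+b_k$, and $H_k(\gb,\F_p)$ lies in degrees $\geq a_k$.
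\end{lemma}
\begin{proof}
The first claim holds for $k=0$, since $\gb$ is generated in degree $1$. For $k\geq1$ it follows by induction on $n$ from the exact sequence of complexes
\[ 0\to\bar x_n\wedge\Lambda^{\bullet-1}(\gb/\bar x_n)\to\Lambda^\bullet\gb\to\Lambda^\bullet(\gb/\bar x_n)\to0, \]
where $\bar x_n$ is central. The second claim follows by Poincar\'e duality, because $\Lambda^n\gb$ has degree $1+a_k+b_{n-1-k}$.
\end{proof}

A homomorphism $f:\g'\to\g$ factors through its image. The image has nilpotent reduction of class at most $p-2$, so it is saturable by the proof of Lemma \ref{lattice}. We may thus assume that $f$ is surjective or injective.

\smallskip
\emph{Let $f$ be surjective and not injective.} We use any adapted bases and the weights $\lambda w'$, $\lambda w$. As $\gb$ is a proper quotient of $\gb'$, we have $b_k\le b'_k$, with strict inequality if $\g'$ is extremal and $k\geq1$. Hence $1+b_k-a'_k\le N$. By Lemma \ref{homology} the entries of $\pi h\pi':Z'_k\to Z_{k+1}$ have valuation at least $-\lambda N$. They are integral by \eqref{crit}, so $\phi$ is natural for $f$.

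\smallskip
\emph{Let $f$ be an inclusion.} Two valuations on a finite-dimensional $\Q_p$-vector space have a common orthogonal basis \cite[Proposition 1.3]{GI}. So $\g'$ has an adapted basis $x'_i$ which is orthogonal for $\omega'=\omega|_{\g'}$. Its standard frame is integral by Theorem \ref{main} (1). By Proposition \ref{frame} it is also a frame for the convergent weight $\omega'$. We form $h$ and $\pi'$ with respect to $\omega'$.

Write $x'_i=p^{t_i}z_i$ with $z_i\in\g\setminus p\g$. The leading terms of the $z_i$ in $\gb$ are linearly independent. Those with $t_i=0$ span a subalgebra $\fk\subseteq\gb$, the associated graded of the image of $\g'$ in $\g/p\g$. Since $\lambda$ is irrational, $\Lambda^\bullet\fk$ is the part of $\Lambda^\bullet\gb'_{\omega'}$ with degrees in $\lambda\Z$. For $k\le n-1$, the rest of $\Lambda^k\gb'_{\omega'}$ lies in degrees at least
\begin{equation}\label{rest}
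1+\lambda(w_1+\dots+w_k)\ \geq\ \lambda(a_k+1).
\end{equation}
The group $H_k(\fk,\F_p)$ lies in degrees $\geq a_k$. For $\fk=\gb$ this is Lemma \ref{homology}. Otherwise $\fk$ does not contain all of $\gb_1$, and the bound holds already for $\Lambda^k\fk$. Therefore the basis vectors of $Z'_k$ have valuation at least $\lambda a_k$. Those of $Z_{k+1}$ have valuation at most $\lambda(1+b_k)$. So the entries of $\pi h\pi'$ have valuation at least $-\lambda(1+N)$.

If $N+\ell\le p-2$, they are integral by \eqref{crit}. The case $f=\mathrm{id}$ then shows that $\phi_G$ does not depend on the adapted basis, so our choice of basis for $\g'$ was harmless. This proves Theorem \ref{main} (2), except when $\ell=1$ and $N=p-2$. That case is treated in Section \ref{boundary}.

\begin{proof}[Proof of Theorem \ref{main} (3)]
The $G\times G$-lattice $M\otimes M'$ has level $\ell+\ell'-1$. By \eqref{crit} it suffices to show that the entries of $(\pi\otimes\pi)h\pi$ have valuation at least $-\lambda(1+N'(d))$. For the components with a tensor factor $Z_0$ this follows from Lemma \ref{homology} and \eqref{spread}.

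Consider $Z_{i+j+1}\to Z_{i+1}\otimes Z_{j+1}$. If $i+j+1=n$, the source has valuation $\lambda(1+a_i+b_j)$, and we get the bound $-\lambda(1+b_i-a_i)$. If $i+j+1<n$, we get $-\lambda(2+b_i+b_j-a_{i+j+1})$. Express the bracket through the differences $w_{t+2}-w_{t+1}\in\{0,1\}$ for $t\geq1$. They occur with the coefficients
\[ \min(i,n-1-t)+\min(j,n-1-t)-\max(0,i+j+1-t)\ \geq\ 0. \]
So the bracket is largest for $w=(1,1,2,\dots,n-1)$, where it equals
\[ 1+ij+(i+j)(n-2-i-j)\ \le\ 1+\lfloor(n-2)^2/3\rfloor.\qedhere \]
\end{proof}

\subsection{The boundary case}\label{boundary}
Let $\ell=1$ and $N=p-2$. As $N(d)$ is even for even $d$, we have $d=2k+1$ and $p=k^2+2$ with $k\geq3$. By \eqref{crit}, entries of valuation at least $-\lambda N$ are integral. In view of \eqref{spread} and \eqref{rest}, the argument of Section \ref{natural} leaves only the following \emph{critical} entries: $f$ is an inclusion, $\g$ is extremal, and the entry goes from a basis vector of $Z'_k$ of valuation $\lambda a_k$ to a basis vector of $Z_{k+1}$ of valuation $\lambda(1+b_k)$.

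The first part of the next lemma is a case of the classification of graded Lie algebras of maximal class by Blackburn and Vergne. We include the short proof.

\begin{lemma}\label{filiform}
Let $\g$ be extremal of dimension $2k+1$.
\begin{enumerate}
\item $\gb=\F_px\ltimes V$, where $x$ has degree $1$, $V$ is abelian with basis $v_1,\dots,v_{2k}$ of degrees $1,\dots,2k$, and $[x,v_i]=v_{i+1}$ for $i<2k$.
\item The cycles of degree $a_k$ in $\Lambda^k\gb$ are the multiples of $v_1\wedge\dots\wedge v_k$. The cocycles on the part of degree $1+b_k$ of $\Lambda^{k+1}\gb$ are the multiples of the coordinate of $x\wedge v_{k+1}\wedge\dots\wedge v_{2k}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $v_1$ span the centralizer of $\gb_2$ in $\gb_1$. Complete it to a basis $x,v_1$ of $\gb_1$ and put $v_i=(\ad x)^{i-1}v_1$. We use the identity
\[ [x,[v_a,v_b]]=[v_{a+1},v_b]+[v_a,v_{b+1}]. \]
By this identity it suffices to show that $[v_1,\gb_j]=0$ for all $j\geq2$. Let $j\geq3$ be a minimal counterexample, so that $z=[v_1,v_j]$ spans $\gb_{j+1}$. The identity gives $[v_a,v_b]=0$ for $a+b\le j$, and $[v_a,v_{j+1-a}]=(-1)^{a-1}z$. Hence $j$ is even, so $j+2\le2k$. Moreover $[v_1,z]=-[v_1,[v_2,v_{j-1}]]=0$, and a telescoping sum gives
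\[ j[x,z]=\sum_{a=1}^j(-1)^{a-1}[x,[v_a,v_{j+1-a}]]=2[v_1,v_{j+1}]=0. \]
As $j<p$, we get $\gb_{j+2}=0$, a contradiction.

(2) A chain of degree $a_k$ is a multiple of $v_1\wedge\dots\wedge v_k$ plus $x\wedge\beta$, where $\beta\in\Lambda^{k-1}V$ is a combination of monomials with $k-1$ boxes. Its boundary is $\pm L\beta$, and Lemma \ref{boxes} (2) applies. The statement on cocycles is the Poincar\'e dual one.
\end{proof}

Let $\fa\subset\g$ be the preimage of the canonical line $\F_pv_1\subset\gb_1$. For extremal $\g$ we now admit only adapted bases with $x_2\in\fa$. Define $\omega^\flat$ by $\omega^\flat_1=0$ and $\omega^\flat_i=\omega_i$ for $i\geq2$. This is a weight. Indeed, $a=v_p(c_{ij}^1)$ is at least $1$, and since $w/c$ is a weight,
\[ \lambda(w_i+w_j)\le\lambda(ca+1)\le\lambda(c+1)a\le a. \]
The balls of $\omega^\flat$ are those of $\omega$ together with the $p^j\fa$. So a basis which is orthogonal for $\omega^\flat$ is orthogonal for $\omega$, and up to order the admitted bases are the bases of $\g$ which are orthogonal for $\omega^\flat$. By \cite[Proposition 1.3]{GI} we can choose an admitted basis of $\g'$ which is orthogonal for $\omega^\flat|_{\g'}$.

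Call a basis vector of $\g$ or $\g'$ \emph{marked} if $\omega^\flat=\omega-\lambda$ on it. On the other basis vectors $\omega^\flat=\omega$. A monomial is marked if it involves a marked vector. Define a valuation $\tilde\omega$ on $Y$ and $Y'$, with the monomials orthogonal, by
\[ \tilde\omega(\mu)=\max(\omega(\mu)-\lambda,\ \omega^\flat(\mu))=
\begin{cases}\omega(\mu)-\lambda&\mu\text{ marked,}\\ \omega(\mu)&\text{otherwise.}\end{cases} \]

\begin{lemma}\label{marked}
The homotopy $h$ is filtered for $\tilde\omega$.
\end{lemma}
\begin{proof}
We have $\omega-\lambda\le\tilde\omega\le\omega$. So an $\omega$-filtered map is $\tilde\omega$-filtered as soon as it does not decrease $\tilde\omega$ on unmarked monomials. This holds for $\partial$, $\sigma$ and $f_Y$, because they are $\omega^\flat$-filtered. For the same reason $\tilde\omega(az)\geq\tilde\omega(a)+\tilde\omega(z)$. If $x_i$ is unmarked, then $\tilde\omega(y_i)=\omega_i$, since $y_i$ is a power series in $x_i$. Hence $T$, and any $\omega$-filtered module map, is $\tilde\omega$-filtered as soon as it does not decrease $\tilde\omega$ on the $e_I$. Induction along \eqref{recursion} now shows that $T^{\pm1}$, $\sigma_X$ and $E^{\pm1}$ are $\tilde\omega$-filtered for both groups. Induction along \eqref{fX} gives the same for $f_X$ and $h$.
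\end{proof}

\begin{proof}[End of the proof of Theorem \ref{main} (2)]
A critical entry has valuation at least $-\lambda(p-1)$. Consider a term $p^{-j}x^\alpha$ of it with $\alpha\neq0$ and $j\geq1$. If $j\geq2$, then $c=2k\le p-3$ gives
\[ w\cdot\alpha>j(p-2)-(p-1)\geq(j-1)c. \]
So $|\alpha|\geq j$ in every case. Since $\g M\subseteq pM$, this term preserves $M$.

The constant term is $\sum_{J,I}s_Jh_{JI}t_I$. Here $s_J\in\Z_p$ are the constant terms of the coordinates of the given basis vector of $Z'_k$, the $h_{JI}$ are those of the matrix of $h$, and $t_I\in\Z_p$ is that of the relevant coordinate of $\pi(e_I)$. We have
\[ v_p(s_Jh_{JI}t_I)\ \geq\ \big(v_p(s_J)+\omega'(J)\big)+\big(v_p(t_I)-\omega(I)\big). \]
The first bracket is at least $\lambda a_k$ and the second at least $-\lambda(1+b_k)$.

The differentials of $Z'$ and $Z$ have reduction zero. So the $s_J$ for which equality holds form a cycle in $\Lambda^k\fk$, and the $t_I$ for which equality holds form a cocycle on $\Lambda^{k+1}\gb$. By Lemma \ref{filiform}, equality can hold only for the set $J_0$ corresponding to $v_1\wedge\dots\wedge v_k$, respectively the set $I_0$ corresponding to $x\wedge v_{k+1}\wedge\dots\wedge v_{2k}$. Where equality fails, the bracket exceeds its bound by at least $\lambda$. This is clear if it lies in $\lambda\Z$. Otherwise it follows from \eqref{rest}, respectively from $1-\lambda b_{k+1}\geq-\lambda b_k$.

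Finally, $e'_{J_0}$ is unmarked and $e_{I_0}$ is marked, so Lemma \ref{marked} improves the estimate for $h_{J_0I_0}$ by $\lambda$. Thus every summand has $p$-adic valuation at least $-\lambda(p-2)>-1$ and lies in $\Z_p$. The critical entries are therefore integral. As before, the case $f=\mathrm{id}$ shows that $\phi_G$ is the same for all admitted bases.
\end{proof}

\section{Lie groups over unramified extensions}\label{base}

\subsection{The result}
Let $K/\Q_p$ be a finite unramified extension with ring of integers $\Oh$, residue field $\F$ and Frobenius $\varphi$. We say that a saturable group has \emph{$K$-dimension $d$} if $\g$ is an $\Oh$-Lie algebra of rank $d$. Lie algebra cohomology is still taken over $\Z_p$.

\begin{thm}\label{unram}
Let $p\geq5$.
\begin{enumerate}
\item Let $G$ be saturable of $K$-dimension $d\le2\sqrt p-3$, and let $M$ be a $G$-lattice of level $1$. Then $H^*_c(G,M)\simeq H^*(\g,M)$ as graded $\Z_p$-modules, and likewise for $M/p^j$.
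\item If $K\neq\Q_p$, there is a solvable saturable group of $K$-dimension $\lceil2\sqrt{p-1}\,\rceil+2$ with
\[ \dim H^*_c(G,\F_p)<\dim H^*(\g,\F_p). \]
In particular $H^*_c(G,\Z_p)\not\simeq H^*(\g,\Z_p)$.
\end{enumerate}
\end{thm}

\begin{rem}\label{solvable}
Part (2) contradicts the conjecture in the preprint \cite{GGG}, and also the theorem stated there for solvable groups. The induction in \cite[\S4]{GGG} uses an isomorphism for a normal subgroup which is equivariant for the ambient group. The induction hypothesis does not provide this equivariance.
\end{rem}

\subsection{Proof of Theorem \ref{unram} (1)}
Choose an adapted $\Oh$-basis $x_1,\dots,x_d$ of $\g$, with degrees $w_i$. The Lie algebra $\g\otimes_{\Z_p}\Oh$ is a product of factors indexed by $s\in\Z/[K:\Q_p]$. They have bases $x_{i,s}$ such that $ax_i=\sum_s\varphi^s(a)x_{i,s}$ for $a\in\Oh$. We extend scalars to $\Oh$, use this basis, and give $x_{i,s}$ the degree $w_i$. Define $y_{i,s}$ by iterating
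\[ y_{i,s}=x_{i,s}-\sum_{j\geq1}p^{-j}y_{i,s-j}^{p^j}. \]
For a Teichm\"uller representative $a$ we get $\exp(ax_i)=\prod_s\AH(\varphi^s(a)y_{i,s})$. Let $a$ run through a $\Z_p$-basis of $\Oh$ consisting of such representatives. The matrix $(\varphi^s(a))$ is invertible, so the $y_{i,s}$ are coordinates of the power series ring $\Oh[[\exp(\Oh x_i)]]$. Thus \eqref{yprops} holds for $\Oh[[G]]$ and $\omega=\lambda w$.

Define types by means of $\tau_{i,s}=p\epsilon_{i,s}-\epsilon_{i,s+1}$. Since
\[ p^j\epsilon_{i,s-j}-\epsilon_{i,s}=\sum_{t=1}^jp^{t-1}\tau_{i,s-t}, \]
the element $y_{i,s}$ is of type $\epsilon_{i,s}$. The proof of Proposition \ref{frame} used nothing else about the $y_i$. It gives a frame for $\omega$ with $E^{\pm1}$ tame.

Let $\kappa x^\alpha e_J$ be a term of $E^{\pm1}(e_I)$, and choose $\nu$ as in \eqref{tame}. We show that $v_p(\kappa)+|\alpha|\geq0$. Write $\nu_s$, $I_s$, $J_s$ for the parts in the factor $s$, and put $n_s=w\cdot\nu_s$. Use the weight which is $w/c$ on the factors with $n_s>0$ and $0$ on the others. We obtain
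\begin{equation}\label{factors}
c\,(v_p(\kappa)+|\alpha|)\ \geq\sum_{s:\,n_s>0}\big((p-1-c)n_s-w(J_s)+w(I_s)\big).
\end{equation}
The hypothesis gives $p\geq N(d)+2d+2$, hence $p-1-c\geq N(d)+d$.

If $n_s\geq2$, the summand is non-negative, because
\[ w(J_s)\le1+\tfrac12d(d-1)\le2(N(d)+d). \]
If $n_s=1$, then $\nu_s=\epsilon_i$ for some $i$. The vector which is $-t(\one-\epsilon_i)$ on the factor $s$ and $0$ elsewhere is a weight for all $t\geq0$. Letting $t\to\infty$ in \eqref{tame} gives $|J_s\setminus\{i\}|\le|I_s\setminus\{i\}|$. So $|J_s|\le|I_s|+1$, and with $m$ as in \eqref{median},
\[ w(J_s)-w(I_s)\le m+\sum_j|w_j-m|\le N(d)+2m-1\le N(d)+d. \]
Hence all summands in \eqref{factors} are non-negative.

Since $\g M\subseteq pM$, the maps $E^{\pm1}$ are integral on $M\otimes\Oh$. So the two complexes become quasi-isomorphic over $\Oh$. Finitely generated $\Z_p$-modules which become isomorphic over $\Oh$ are isomorphic. \qed

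\subsection{Proof of Theorem \ref{unram} (2)}
We show that an automorphism which is trivial modulo $p$ can act non-trivially on mod $p$ cohomology. The idea of detecting a phenomenon of degree $p$ by a Frobenius twist, over a field larger than $\F_p$, occurs in work of Petrov \cite{P}.

Let $c=\lceil2\sqrt{p-1}\,\rceil\le p-1$ and $k=\lfloor c/2\rfloor$. Then $c$ is minimal with $\lfloor c^2/4\rfloor\geq p-1$, so
\begin{equation}\label{size}
p-1\le k(c-k)\le p-2+k.
\end{equation}
Let $x$ act on $\Oh^c$ by $L$, and $z$ by $\eta_i\mapsto pi\,\eta_i$, so that $[z,x]=px$. Let $V$ be the $\Oh$-dual of $\Oh^c$ and
\[ \fn=\Oh x\ltimes V,\qquad\g=\Oh z\ltimes\fn. \]
The weight $\frac p{(p-1)^2}w$ is saturated. The resulting group is $G=Q_z\ltimes(Q_x\ltimes V)$, with $Q_z=\exp(\Oh z)$ and $Q_x=\exp(\Oh x)$.

Put $H=H^*_c(Q_x,H^*_c(V,\F))$. It is computed by the Koszul complex of the operators $\exp(ax)-1$, where $a$ runs through a basis of $\Oh$. For the filtration by degree, the associated graded is the Koszul complex of the operators $ax$, which computes $H^*(\fn,\F)$. Hence $\dim H\le\dim H^*(\fn,\F)$. Two Hochschild--Serre spectral sequences and the Koszul complex of $Q_z$ now give
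\[ \dim H^*_c(G,\F)\le\dim H^*_c(Q_z,H)\le2^{[K:\Q_p]}\dim H\le\dim H^*(\g,\F). \]
In the last step we used $\g/p\g=\F z\times\fn/p\fn$. The middle inequality is strict if $Q_z$ acts non-trivially on $H$. It remains to prove that it does.

The module $R\otimes\F=\Lambda^k\Hom_\Oh(V,\F)$ is a direct summand of $H^k_c(V,\F)$. The element $\exp(z)$ acts trivially on it, and acts on $Q_x\cong\Oh$ through multiplication by $\exp(p)$. Take a monomial $\beta\in R$ of degree $k(c-k)-(p-1)$ and put $\theta=L^{p-1}\beta$. Then $L\theta=0$, and $\theta\not\equiv0\bmod p$ by Lemma \ref{boxes}. Define
\[ \zeta(a)=\frac{\exp(aL)-1}{L}\beta-\frac{\varphi(a)}{p!}\theta
=\sum_{j=1}^{p-1}\frac{a^j}{j!}L^{j-1}\beta+\frac{a^p-\varphi(a)}{p!}\theta. \]
The first expression shows that $\zeta$ is a $1$-cocycle on $\Oh$. The second shows that it has values in $R\otimes\Oh$, and that $\zeta(pb)\equiv b^p\theta\bmod p$. By the cocycle identity,
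\[ \zeta(\exp(p)a)-\zeta(a)\equiv a^p\theta\pmod p. \]

Suppose that this is a coboundary: $(\exp(aL)-1)\mu=a^p\theta$ for some $\mu\in R\otimes\F$ and all $a\in\F$. Since $c\le p$, the operator $\exp(aL)$ on $R$ is a polynomial in $a$ with integral coefficients. Its degree is at most $k(c-k)<p^2\le|\F|$, so we may compare coefficients. The coefficient of $a$ gives $L\mu=0$. The coefficient of $a^p$ shows that $\mu$ has a non-zero component of degree $k(c-k)-p$. By \eqref{size} this degree is less than $c-k$, which contradicts Lemma \ref{boxes} (2). Hence $\exp(z)$ does not fix the class of $\zeta$ in $H$. \qed

\end{document}
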